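# An elementary proof of the Raynaud–Xu theorem on subspaces of noncommutative $L_p$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<p<\infty$, $p\ne2$. Raynaud and Xu proved that a closed subspace of a noncommutative $L_p$-space which contains the Schatten classes $S_p^n$ uniformly also contains their $\ell_p$-sum. We give a short proof of the general form of their theorem, for all von Neumann algebras and with the same isomorphism and complementation constants. The proof uses Hölder's inequality, polar decomposition and elementary Hilbert space geometry. It needs no ultrapowers, no form of Krivine's theorem and no Clarkson inequality.

## 1. Introduction

Let $M$ be any von Neumann algebra and let $L_p=L_p(M)$ be its Haagerup $L_p$-space. Two spaces are *$K$-isomorphic* if some isomorphism $T$ between them has $\|T\|\|T^{-1}\|\le K$. A subspace is *$C$-complemented* if it is the range of a projection of norm at most $C$.

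**Theorem** (Raynaud–Xu [RX, Theorem 3.1]). *Let $0<p<\infty$, $p\neq2$. Let $X\subset L_p$ be a closed subspace and let $F_1,F_2,\dots$ be finite-dimensional quasi-normed spaces. Suppose that for all $j,n$ there is a linear map $T_{j,n}:\ell_p^n(F_j)\to X$ with*
$$\|v\|\le\|T_{j,n}v\|\le K\|v\|.$$
*Let $\varepsilon>0$ and $\delta_1,\delta_2,\ldots>0$. Then there are subspaces $E_j\subset X$, $K$-isomorphic to $F_j$, with the following properties.*

**(a)** *There are mutually orthogonal projections $p_j\in M$ such that*
$$\|x-p_jxp_j\|\le\delta_j\|x\|\qquad(x\in E_j).\tag{1}$$

**(b)** *The closed span $E$ of the $E_j$ is $(K+\varepsilon)$-isomorphic to $(\bigoplus_jF_j)_p$.*

**(c)** *Suppose that $p\ge1$ and that each $T_{j,n}$ has a left inverse $U_{j,n}:L_p\to\ell_p^n(F_j)$ of norm at most $C$. Then each $E_j$ is $KC$-complemented, and $E$ is $(KC+\varepsilon)$-complemented, in $L_p$.*

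The hypothesis of (c) holds whenever the range of $T_{j,n}$ is $C$-complemented: compose the projection with $T_{j,n}^{-1}$.

The block-diagonal matrices in $S_p^{nj}$ form an isometric copy of $\ell_p^n(S_p^j)$, which is $1$-complemented if $p\ge1$. Restricting embeddings of $S_p^{nj}$ to this copy gives the headline result of [RX].

**Corollary** ([RX, Theorem 0.1]). *If $X$ contains a $K$-isomorphic copy of every $S_p^n$, then it contains a $(K+\varepsilon)$-isomorphic copy of $(\bigoplus_nS_p^n)_p$. If $p\geq1$ and the given copies are $C$-complemented in $L_p$, the new copy can be taken $(KC+\varepsilon)$-complemented.*

### Previous work

Arazy and Lindenstrauss [AL] obtained a forerunner of the corollary for $M=B(\ell_2)$. The scalar case $F_j=\mathbb C$ goes back to Kadec and Pełczyński [KP] and Rosenthal [Ro] for commutative $M$. Scalar versions for finite or semifinite algebras are in [Su, HRS, SX, Ran]. Pfitzner [Pf] showed that almost isometric $\ell_1$-sequences in any $L_1(M)$ have almost disjoint subsequences.

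The only proof of the general theorem that I know is the one in [RX]. Recent work such as [H, GHZ] still relies on results obtained there by ultrapowers. That proof has four main ingredients:

1. Krivine's theorem (James's theorem for $p\le1$), applied repeatedly along a net in the sphere of $F_j$.
2. The Groh–Raynaud theorem that an ultrapower of $L_p(M)$ is a Haagerup $L_p$-space, compatibly with products [Ray].
3. The equality case of the noncommutative Clarkson inequality [RX, Appendix].
4. A lifting theorem for disjoint projections of the ultrapower algebra [RX, Section 2], applied to an iterated ultrapower.

### What is new

The contribution of this paper is a proof that uses none of these four ingredients. It has two steps.

* Given $d\in L_1^+$, any bounded map from a large $\ell_p^n$ to $L_p$ sends some unit vector to an element almost annihilated by $d$ (Proposition 2). For $p>2$ this is the parallelogram law. For $p<2$ it follows from nearest-point projections in $L_2$ and the pigeonhole principle.
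* Elements that are almost annihilated in this way can be placed under orthogonal projections by a direct construction in $M$ (Section 4).

A routine perturbation finishes the proof. Everything beyond the basic facts in Section 2 is proved below.

Some devices are borrowed. Lemma 3 adapts the "structured + small + pseudorandom" decomposition from combinatorics [Ta, Go]. Lemma 4 is the easy half of the noncommutative Khintchine inequality; compare [RX, Lemma 5.2]. Inequality (5) is a form of the Powers–Størmer inequality [PS]. The halving trick in Lemma 1 and the passage from commuting to orthogonal projections in Lemma 5 both appear in [RX].

## 2. Basic facts

We use the following standard properties of the spaces $L_s$, $0<s\le\infty$, where $L_\infty=M$. See [Te, FK, PX].

* The spaces $L_s$ are complete and lie in one $*$-algebra of measurable operators. The function $\|\cdot\|_s^{\min(s,1)}$ is subadditive. Hölder's inequality $\|xy\|_q\le\|x\|_s\|y\|_t$ holds for $1/q=1/s+1/t$.
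* Each $x\in L_s$ has a polar decomposition $x=u|x|$ with $u\in M$, and $x$, $x^*$, $|x|$ have the same norm. If $a\in L_s^+$ and $\gamma>0$, then $\|a^\gamma\|_{s/\gamma}=\|a\|_s^\gamma$.
* A positive functional $\operatorname{tr}$ on $L_1$ identifies $L_1$ with $M_*$, and $\operatorname{tr}(xy)=\operatorname{tr}(yx)$ for conjugate exponents. The space $L_2$ is a Hilbert space with $\langle x,y\rangle=\operatorname{tr}(y^*x)$. If $a,b\in L_2^+$, then $\operatorname{tr}(ab)\ge0$.
* We have $L_s(M_m(M))=M_m(L_s)$ as vector spaces, and $L_s(M^{\oplus m})=\ell_s^m(L_s)$ isometrically.
* For finitely many mutually orthogonal projections $p_j$, we have $\|\sum p_jx_jp_j\|_p^p=\sum\|p_jx_jp_j\|_p^p$.

The norm of a product, and its convergence, always refer to the space given by Hölder's inequality. We write $e^\perp=1-e$. The $\sigma_i$ are independent uniform random signs.

**Lemma 1.** *Let $(a_n)$ be bounded in $L_s^+$ and $(y_n)$ bounded in $L_t$. If $a_n^\gamma y_n\to0$ for one $\gamma>0$, then this holds for every $\gamma>0$. The same is true of $y_na_n^\gamma$.*

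*Proof.* Hölder's inequality lets us increase $\gamma$. We can also halve $\gamma$, because
$$\|a^{\gamma/2}y\|^2=\|y^*a^\gamma y\|\le\|y\|\,\|a^\gamma y\|.$$
For the last assertion, take adjoints. ∎

## 3. Finding a vector almost annihilated by a density

**Proposition 2.** *Let $0<p<\infty$, $p\ne2$, and $d\in L_1^+$. Let $T_n:\ell_p^n\to L_p$ be uniformly bounded linear maps. Then there are unit vectors $\alpha^{(n)}\in\ell_p^n$ with real coordinates such that $(T_n\alpha^{(n)})\,d\to0$.*

We may assume that $\|T_n\|\le1$ and $\|d\|\le1$. By Lemma 1, we may replace $d$ in the conclusion by any fixed positive power of $d$. For a given $n$, let $x_1,\dots,x_n$ be the images under $T_n$ of the unit vector basis.

*Proof for $p>2$.* Put $h=d^{1/2-1/p}$, so that $x_ih\in L_2$. Then
$$\sum_{i=1}^n\|x_ih\|_2^2=\mathbb E\Big\|\sum_i\sigma_ix_ih\Big\|_2^2\le\mathbb E\Big\|\sum_i\sigma_ix_i\Big\|_p^2\le n^{2/p}.$$
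Hence $\min_i\|x_ih\|_2\le n^{1/p-1/2}\to0$, and we can take $\alpha^{(n)}$ to be a basis vector. ∎

For the rest of this section let $p<2$, and put
$$\xi=d^{1/2},\qquad\frac1r=\frac1p-\frac12,\qquad\frac1q=\frac1p+\frac12 .$$
Note that $r>p$ and $q<1$.

On a probability space, one can cut a function at two widely separated heights between which it has little mass. This leaves a bounded part, a part of small norm, and a part of very small support. The next lemma is the noncommutative substitute.

**Lemma 3.** *Let $0<t_0<\dots<t_N$ and $\|x\|_p\le1$. Then for some $k<N$ we can write*
$$x=y\xi+v+w,\qquad\|y\|_r\le t_k,\quad\|v\|_p\le N^{-1/2},\quad\|w\xi\|_q\le1/t_{k+1}.$$

*Proof.* Write $x=gz$ with $g=u|x|^{1-p/2}$ and $z=|x|^{p/2}$. Then $\|g\|_r\le1$ and $\|z\|_2\le1$. Consider the increasing convex sets
$$C_k=\{b\xi: b\in M,\ \|b\|\le t_k\}\subset L_2 .$$
For $\zeta\in L_2$ we have $\langle b\xi,\zeta\rangle=\operatorname{tr}(b\,\xi\zeta^*)$. So $b\mapsto b\xi$ is weak\*-to-weak continuous, $C_k$ is weakly compact, and
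$$\sup_{c\in C_k}\operatorname{Re}\langle c,\zeta\rangle=t_k\|\zeta\xi\|_1 .$$

Let $z_k$ be the point of $C_k$ nearest to $z$. It satisfies
$$\operatorname{Re}\langle c-z_k,\,z-z_k\rangle\le0\qquad(c\in C_k).\tag{2}$$
Taking the supremum over $c$ gives
$$t_k\|(z-z_k)\xi\|_1\le\operatorname{Re}\langle z_k,z-z_k\rangle\le\tfrac14\|z\|_2^2\le1.\tag{3}$$
Applying (2) at level $k+1$ with $c=z_k$ gives
$$\|z_{k+1}-z_k\|_2^2\le\|z-z_k\|_2^2-\|z-z_{k+1}\|_2^2 .$$
The right-hand sides sum to at most $\|z-z_0\|_2^2\le1$. Hence $\|z_{k+1}-z_k\|_2\le N^{-1/2}$ for some $k<N$.

Write $z_k=b\xi$ with $\|b\|\le t_k$, and take
$$y=gb,\qquad v=g(z_{k+1}-z_k),\qquad w=g(z-z_{k+1}).$$
The three bounds follow from Hölder's inequality and (3). ∎

**Lemma 4.** *Let $1/s+1/t=1/q$ with $s<\infty$. If $\|y_i\|_s\le c$ for $1\le i\le m$ and $\|h\|_t\le1$, then*
$$\mathbb E\Big\|\sum_{i=1}^m\sigma_iy_ih\Big\|_q\le c\,m^{1/\min(s,2)}.$$

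*Proof.* Put $a=(\sum y_i^*y_i)^{1/2}$. Subadditivity in $L_{s/2}$ gives $\|a\|_s\le c\,m^{1/\min(s,2)}$. Polar decomposition of the column matrix $(y_i)$ gives $y_i=u_ia$, with $u_i\in M$ and $\sum u_i^*u_i\le1$.

Write $ah=u|ah|$, and put $z=u|ah|^{q/2}\in L_2$ and $g=|ah|^{1-q/2}$. Then $y_ih=u_izg$, and
$$\mathbb E\Big\|\sum\sigma_iu_iz\Big\|_2^2=\sum\|u_iz\|_2^2\le\|z\|_2^2.$$
By Hölder's inequality, the expectation in the statement is at most $\|z\|\|g\|=\|ah\|_q\le\|a\|_s$. ∎

*Proof of Proposition 2 for $p<2$.* Fix $\varepsilon>0$ and an integer $N\ge\varepsilon^{-2}$. Put $\rho=\min(r,2)$, so that $\rho>p$. Starting from $t_0=1$, choose alternately positive integers $m_k$ and numbers $t_{k+1}>t_k$ so large that
$$t_k\,m_k^{1/\rho-1/p}\le\varepsilon,\qquad m_k^{1/q-1/p}/t_{k+1}\le\varepsilon\qquad(0\le k<N).\tag{4}$$

Let $n\ge m_0+\dots+m_{N-1}$, and decompose each $x_i=y_i\xi+v_i+w_i$ by Lemma 3. By the pigeonhole principle, some level $k$ is used by at least $m=m_k$ indices. Let $I$ be a set of exactly $m$ of them. Then
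$$m^{-1/p}\sum_{i\in I}\sigma_ix_i\xi=m^{-1/p}\sum_{i\in I}\sigma_iy_id+m^{-1/p}\sum_{i\in I}\sigma_iv_i\xi+m^{-1/p}\sum_{i\in I}\sigma_i(w_i\xi).$$

Apply Lemma 4 to the three terms, with $(s,h)=(r,d)$, $(p,\xi)$ and $(q,1)$ respectively. Their expected $L_q$-norms are at most
$$t_km^{1/\rho-1/p},\qquad N^{-1/2},\qquad m^{1/q-1/p}/t_{k+1}.$$
Each of these is at most $\varepsilon$. Since $q<1$, subadditivity and Jensen's inequality give
$$\mathbb E\Big\|m^{-1/p}\sum_{i\in I}\sigma_ix_i\xi\Big\|_q^q\le3\varepsilon^q.$$
So for every large $n$, some real unit vector $\alpha\in\ell_p^n$ has $\|(T_n\alpha)\xi\|_q^q\le3\varepsilon^q$. As $\varepsilon$ was arbitrary, the proposition follows. ∎

## 4. Constructing orthogonal projections

Let $a,b\in L_2^+$, and let $e\in M$ be the support of $(a-b)_+$. Both $e(a-b)$ and $(b-a)e^\perp$ are positive. Hence $\operatorname{tr}(be(a-b))\ge0$ and $\operatorname{tr}((b-a)e^\perp a)\ge0$. Adding these gives
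$$\operatorname{tr}(a^2e^\perp)+\operatorname{tr}(b^2e)\le\operatorname{tr}(ab).\tag{5}$$

**Lemma 5.** *Let $\Psi_1,\Psi_2,\dots$ be bounded subsets of $L_1^+$ such that $\inf_{\psi\in\Psi_j}\|\psi d\|=0$ for every $j$ and every $d\in L_1^+$. Given $\eta_j>0$, there are $\psi_j\in\Psi_j$ and mutually orthogonal projections $p_j$ with $\operatorname{tr}(\psi_jp_j^\perp)\le\eta_j$.*

*Proof.* We may assume that $(\eta_j)$ decreases. We first choose $\psi_j\in\Psi_j$ and *commuting* projections $e_j$ such that
$$\operatorname{tr}(\psi_je_j^\perp)+\sum_{i<j}\operatorname{tr}(\psi_ie_j)\le2^{-j}\eta_j.\tag{6}$$

Suppose this is done for all indices below $j$. The unitaries $1-2e_i$, $i<j$, generate a finite group $G$. For $\phi\in L_1^+$ put $\widetilde\phi=\sum_{u\in G}u\phi u^*$. Then $\widetilde\phi\ge\phi$, and $\widetilde\phi$ commutes with $G$.

Let $d=\sum_{i<j}\widetilde\psi_i$, and take $\phi_n\in\Psi_j$ with $\phi_nd\to0$. Then
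$$\widetilde\phi_nd=\sum_{u\in G}u\,\phi_nd\,u^*\to0.$$
Two applications of Lemma 1 give $\widetilde\phi_n^{1/2}d^{1/2}\to0$ in $L_1$. Choose $\psi_j=\phi_n$ with $n$ so large that $a=\widetilde\psi_j^{1/2}$ and $b=d^{1/2}$ satisfy $\operatorname{tr}(ab)\le2^{-j}\eta_j$.

Let $e_j$ be the support of $(a-b)_+$. It commutes with $G$, and hence with the earlier $e_i$. Inequality (5) gives (6), completing the induction.

The projections $p_j=e_j\prod_{k>j}e_k^\perp$ are mutually orthogonal. A positive normal functional is countably subadditive on commuting projections, so
$$\operatorname{tr}(\psi_jp_j^\perp)\le\operatorname{tr}(\psi_je_j^\perp)+\sum_{k>j}\operatorname{tr}(\psi_je_k)\le\sum_{k\ge j}2^{-k}\eta_k\le\eta_j.\qquad∎$$

Let $F$ be finite-dimensional. Say that a bounded set $\mathcal V$ of linear maps $F\to L_p$ *escapes* if, for every $d\in L_1^+$, there is a sequence $V_n\in\mathcal V$ such that
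$$(V_nf)\,d\to0\quad\text{and}\quad(V_nf)^*d\to0\qquad(f\in F).$$

**Lemma 6.** *For each $j$, let $\mathcal V_j$ be an escaping set of maps $F_j\to L_p$, and let $\delta_j>0$. Then there are $V_j\in\mathcal V_j$ and mutually orthogonal projections $p_j$ such that*
$$\|V_jf-p_j(V_jf)p_j\|\le\delta_j\|f\|\qquad(f\in F_j).$$

*Proof.* Fix a basis $B_j$ of $F_j$. For $V\in\mathcal V_j$ put
$$\psi_V=\sum_{f\in B_j}\big(|Vf|^p+|(Vf)^*|^p\big)\in L_1^+.$$
Below, $x_n$ denotes either $V_nf$ or $(V_nf)^*$, for a fixed $f\in B_j$.

If $x_nd\to0$, then $|x_n|d\to0$, and so $|x_n|^pd\to0$ by Lemma 1. Thus the sets $\Psi_j=\{\psi_V:V\in\mathcal V_j\}$ satisfy the hypothesis of Lemma 5.

Now let $V_n\in\mathcal V_j$ and projections $e_n$ be any sequences with $\operatorname{tr}(\psi_{V_n}e_n^\perp)\to0$. Then $|x_n|^{p/2}e_n^\perp\to0$ in $L_2$, and so $x_ne_n^\perp\to0$ by Lemma 1. Since
$$x-exe=(x^*e^\perp)^*+exe^\perp,$$
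we get $V_nf-e_n(V_nf)e_n\to0$ for $f\in B_j$. The convergence is therefore uniform on the unit ball of $F_j$.

Consequently there is $\eta_j>0$ such that, for all $V\in\mathcal V_j$ and all projections $e$,
$$\operatorname{tr}(\psi_Ve^\perp)\le\eta_j\quad\Longrightarrow\quad\|Vf-e(Vf)e\|\le\delta_j\|f\|\quad(f\in F_j).$$
Apply Lemma 5 with these $\eta_j$. ∎

## 5. Proof of the theorem

Put $\kappa=\min(p,1)$. By decreasing the $\delta_j$, we may assume that $\sum_j\delta_j^\kappa\le\delta$, where $\delta>0$ is as small as we wish.

**Part (a).** For $\alpha\in\ell_p^n$ and $f\in F_j$, write $\alpha\otimes f=(\alpha_if)_{i\le n}$. Let $\mathcal V_j$ consist of the maps
$$Vf=T_{j,n}(\alpha\otimes f),\qquad n\ge1,\quad\|\alpha\|_p=1.\tag{7}$$
Each of them satisfies $\|f\|\le\|Vf\|\le K\|f\|$.

The set $\mathcal V_j$ escapes. To see this, fix $d\in L_1^+$ and a basis $f_1,\dots,f_k$ of $F_j$. Apply Proposition 2 in the algebra $M^{\oplus2k}$, with density $(d,\dots,d)$, to the uniformly bounded linear maps
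$$\alpha\longmapsto\big(T_{j,n}(\alpha\otimes f_l),\ T_{j,n}(\bar\alpha\otimes f_l)^*\big)_{l\le k}.$$
The resulting vectors $\alpha^{(n)}$ are real, so the corresponding maps (7) have both required limits.

Lemma 6 now gives maps $V_j$ and projections $p_j$. The spaces $E_j=V_j(F_j)\subset X$ are $K$-isomorphic to $F_j$ and satisfy (1).

**Part (b).** The space $Z=(\bigoplus_jE_j)_p$ is $K$-isomorphic to $(\bigoplus_jF_j)_p$. For finitely supported $z=(x_j)\in Z$, put
$$Sz=\sum_jx_j,\qquad Dz=\sum_jp_jx_jp_j.$$
By (1) and the orthogonality of the $p_j$,
$$\|Sz-Dz\|^\kappa\le\delta\|z\|^\kappa,\qquad(1-\delta)\|z\|^\kappa\le\|Dz\|^\kappa\le\|z\|^\kappa.$$
So $S$ and $D$ extend to $Z$, and
$$(1-2\delta)\|z\|^\kappa\le\|Sz\|^\kappa\le(1+\delta)\|z\|^\kappa.$$
Thus $S$ is an isomorphism of $Z$ onto $E$, with distortion tending to $1$ as $\delta\to0$.

**Part (c).** Let $V_j$ be given by $n$ and $\alpha$ as in (7). Choose a unit vector $\beta\in(\ell_p^n)^*$ with $\sum_i\alpha_i\beta_i=1$. Then
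$$P_jx=\sum_{i=1}^n\beta_i\,V_j\big((U_{j,n}x)_i\big)$$
defines a projection of $L_p$ onto $E_j$. By Hölder's inequality its norm is at most $\Lambda=KC$.

For finite sums,
$$\sum_j p_jxp_j=\mathbb E\Big[\Big(\sum_j\sigma_jp_j\Big)x\Big(\sum_j\sigma_jp_j\Big)\Big].$$
Since $p\ge1$, it follows that $\sum_j\|p_jxp_j\|^p\le\|x\|^p$. Therefore
$$R:L_p\to Z,\qquad Rx=\big(P_j(p_jxp_j)\big)_j,$$
has norm at most $\Lambda$.

We have $RDz-z=\big(P_j(p_jx_jp_j-x_j)\big)_j$, so $\|RD-I\|\le\Lambda\delta$. Hence $\|RS-I\|\le2\Lambda\delta$. For small $\delta$ the operator $RS$ is invertible, and $S(RS)^{-1}R$ is a projection onto $E$ of norm at most
$$\frac{(1+\delta)\Lambda}{1-2\Lambda\delta}\le\Lambda+\varepsilon.\qquad∎$$

## 6. Further consequences

The same argument gives the companion results of [RX].

**Copies of $\ell_p$.** If all $F_j=\mathbb C$, then $Z=\ell_p$ isometrically. For $p\ge1$, the Hahn–Banach theorem supplies projections $P_j$ of norm one, so the proof of (c) applies with $\Lambda=1$. Thus a closed subspace that contains the $\ell_p^n$ uniformly contains a $(1+\varepsilon)$-isomorphic copy of $\ell_p$. This copy can be taken $(1+\varepsilon)$-complemented if $p\ge1$.

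**The Kadec–Pełczyński dichotomy** ([RX, Theorem 0.2]). *For $2<p<\infty$, a closed subspace $X\subset L_p$ either is isomorphic to a Hilbert space and complemented in $L_p$, or contains a copy of $\ell_p$ that is complemented in $L_p$.*

*Proof.* For $d\in L_1^+$ put $h=d^{1/2-1/p}$, and define $W_d:L_p\to L_2\oplus L_2$ by $W_dx=(xh,hx)$.

Suppose some $W_d$ is bounded below on $X$. Then $X$ is isomorphic to a Hilbert space. If $Q$ is the orthogonal projection onto $W_d(X)$, then $(W_d|_X)^{-1}QW_d$ projects onto $X$.

Otherwise, by Lemma 1, the maps $\lambda\mapsto\lambda x$, with $x$ a unit vector of $X$, form an escaping set. Apply Lemma 6 with all $F_j=\mathbb C$, followed by the proofs of (b) and (c) with $\Lambda=1$. ∎

**Operator spaces** (compare [RX, Theorem 6.4]). *Let $1\le p<\infty$, $p\ne2$. If the $F_j$ are operator spaces and the hypotheses of the theorem hold for completely bounded norms, then so do (b) and (c).*

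*Proof.* We amplify as in [RX, Section 6], using these standard facts [Pi, PX]:

* $\|u\|_{cb}$ is the supremum over $m$ of the norms of $\mathrm{id}\otimes u$ between the spaces $S_p^m[\,\cdot\,]$;
* $S_p^m[\,\cdot\,]$ respects subspaces and $\ell_p$-sums, and $S_p^m[L_p(M)]=L_p(M_m(M))$;
* $\|u\|_{cb}\le k\|u\|$ when the domain of $u$ has dimension $k$.

By these facts, (1) holds for $S_p^m[E_j]$ and $1\otimes p_j$, with $\delta_j\dim F_j$ in place of $\delta_j$. Arrange that $\sum_j\delta_j\dim F_j\le\delta$. The formulas for $V_j$, $P_j$, $S$, $D$ and $R$ commute with amplification. Hence the estimates of Section 5 hold for their amplifications, uniformly in $m$. ∎
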